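# Random walk on preferential attachment graphs: the mixing profile from every vertex, for all $\delta>-m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider simple random walk on the affine preferential attachment graph with any $m\ge2$ and $\delta>-m$. We determine its total-variation distance to equilibrium up to $o(1)$, simultaneously for all times and all starting vertices. The worst-case walk has cutoff with a Gaussian profile and a window of exact order $\sqrt{\log n}$. From a hub $x$, the same holds with $n/\deg x$ in place of $n$. From some neighbours of hubs there is no cutoff. This answers three questions of Sly and Yang, who proved cutoff with window $O(\sqrt{\log n})$ for $\delta\ge0$.

## 1. Introduction

Fix an integer $m\ge2$ and a real $\delta>-m$, and put
$$a=m+\delta,\qquad \kappa=2m+\delta,\qquad \chi=a/\kappa,\qquad \beta=1-\chi .$$
The multigraph $G=G_n$ starts from vertices $1,2$ joined by $m$ edges, regarded as sent by $2$. Each vertex $k=3,\dots,n$ then sends $m$ edges, one at a time. Each edge goes to $v<k$ with probability proportional to $\delta$ plus the current degree of $v$.

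Let $P$ be the transition matrix of simple random walk $X$ on $G$, and $\pi$ its stationary law. Write $\mathsf P_x,\mathsf E_x$ for the walk on a given graph, and $\tau_y$ for the hitting time of $y$. Set
$$d_x(t)=\|P^t(x,\cdot)-\pi\|_{\rm TV},\qquad t_x(\varepsilon)=\min\{t:d_x(t)\le\varepsilon\},\qquad t_{\rm mix}(\varepsilon)=\max_xt_x(\varepsilon).$$
We write $\Phi$ for the standard normal distribution function, and "whp" for "with probability tending to one".

### Previous results

The best previous result is due to Sly and Yang [14]. For $\delta\ge0$ they proved
$$t_{\rm mix}(\varepsilon)=\frac{\log n}{\nu d}+O_{\mathbb P}(\sqrt{\log n}),$$
where $\nu$ is the speed and $d$ the harmonic-measure entropy on the local limit of $G$. They left three questions open:

1. What are the optimal window and the cutoff profile?
2. Do hubs mix earlier?
3. What happens for $-m<\delta<0$, where the degree exponent lies in $(2,3)$?

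For $\delta<0$, expansion of sets of linear size was proved in [10].

In other models, Gaussian profiles are known for random regular graphs [12] and for non-backtracking walk on configuration models [2]. For simple random walk on non-regular configuration models, [1, 4] prove cutoff without a profile. For random lifts, [8] proves a Gaussian lower bound and conjectures the matching upper bound.

### New results

The local limit of $G$ is the *Pólya-point tree* (PPT) [3, 11]. Each of its vertices has an age $A\in(0,1]$ and a mark $\Gamma>0$. It is generated as follows, with independent choices.

* The root $\rho$ has a uniform age, a $\mathrm{Gamma}(a)$ mark, and $m$ left children.
* A *left child* of a vertex of age $A$ has age $AV^{1/\chi}$, with $V$ uniform on $(0,1)$. It has a $\mathrm{Gamma}(a+1)$ mark and $m$ left children.
* The ages of the *right children* of a vertex $(A,\Gamma)$ form a Poisson process on $(A,1]$ of intensity $\beta\Gamma A^{-\beta}s^{-\chi}\,ds$. Each has a $\mathrm{Gamma}(a)$ mark and $m-1$ left children.

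**Theorem 1.** For every $m\ge2$ and $\delta>-m$ there are constants $\mathbf h,\sigma\in(0,\infty)$ with the following properties.

(a) On the PPT, put $\mathcal W(y)=-\log\mathsf P_\rho(\tau_y<\infty)$. Under the joint law of the tree and the walk from $\rho$,
$$\frac{\mathcal W(X_t)-\mathbf ht}{\sigma\sqrt t}\Longrightarrow N(0,1).$$

(b) On $G_n$, put $D_t=\max_{s\le t}\deg X_s$. Then
$$\max_{x\in[n]}\ \sup_{t\ge1}\ \left|\,d_x(t)-\mathsf E_x\,\Phi\!\left(\frac{\log (n/D_t)-\mathbf ht}{\sigma\sqrt t}\right)\right|\ \xrightarrow{\ \mathbb P\ }\ 0 .$$

For $\varepsilon\in(0,1)$ define
$$\mathsf t_\varepsilon(\ell)=\frac{\ell}{\mathbf h}+\frac{\sigma}{\mathbf h^{3/2}}\,\Phi^{-1}(1-\varepsilon)\sqrt\ell .$$

**Corollary 2.** Let $m\ge2$, $\delta>-m$ and $\varepsilon\in(0,1)$.

(i) *Gaussian profile.* We have $t_{\rm mix}(\varepsilon)=\mathsf t_\varepsilon(\log n)+o_{\mathbb P}(\sqrt{\log n})$. The same expansion holds for $t_x(\varepsilon)$ for all but $o(n)$ vertices $x$.

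(ii) *Hubs mix earlier.* Uniformly over $x$ with $\deg x\ge\exp((\log\log n)^5)$,
$$t_x(\varepsilon)=\mathsf t_\varepsilon\big(\log(n/\deg x)\big)+o_{\mathbb P}(\sqrt{\log n}).$$
Both $t_1(\varepsilon)$ and $\min_xt_x(\varepsilon)$ equal $\mathsf t_\varepsilon(\chi\log n)+o_{\mathbb P}(\sqrt{\log n})$.

(iii) *Some starting vertices have no cutoff.* There is $c>0$ such that, for each $\eta>0$, whp some neighbour $x$ of vertex $1$ satisfies $c\le d_x(t)\le1-c$ whenever $(\chi+\eta)\log n\le \mathbf ht\le(1-\eta)\log n$.

For $\delta\ge0$, comparison with [14] gives $\mathbf h=\nu d$. Our proofs do not rely on the results of [14].

### Method and credits

We measure the information of a trajectory by a local version of the Green distance on the universal cover; compare [8]. We show that trajectories of information above $\log n$ have an almost flat endpoint law. This estimate exposes only the traces of polylogarithmically many walks, and it loses only a factor $\exp((\log\log n)^{O(1)})$. The corresponding loss in [14] is $\exp(O(\sqrt{\log n}))$, which hides the profile. A separate path count controls hubs for all $\delta>-m$.

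Several ideas are borrowed. Regeneration at age $1/2$, Lemma 3 and the coding of colourings in Section 3 come from [14]. The count of sparse cuts follows [13]. The final $L^2$ contraction is from [4]. The use of many independent walks to handle all starting vertices is from [6].

Throughout, $c,C>0$ depend only on $m,\delta$ and may change from line to line. A trajectory $X[s,t]$ records the edges used between times $s$ and $t$.

## 2. A central limit theorem on the tree

A *decorated graph* consists of a finite deterministic multigraph, the *host*, and finitely many random trees, each attached to the host by one edge at its root. Given the attachment points and the ages and types (left or right) of these roots, the trees are independent and follow the PPT rules. The walk starts in the host or at one of the roots. The PPT is an example, with host $\{\rho\}$.

We write $v^-$ for the parent of a non-host vertex $v$. All constants in this section are uniform over decorated graphs.

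**Lemma 3.** For every non-host vertex $v$,
$$\mathsf P_v(\tau_{v^-}=\infty)\ge\tfrac13,\qquad \mathsf P_v\big(X_i=v,\ X[0,i]\text{ avoids the host}\big)\le e^{-ci}.$$

*Proof.* A left child of $v$ is the root of an infinite binary tree of left descendants. So the resistance from $v$ to infinity within its subtree is at most $2$, which gives the first bound.

Let $f(u)$ be the distance from $u$ to the host, plus $\frac12$ if $u$ is a left child. Suppose $u$ has $Z$ right children. According as $u$ is a left or a right child, the drift of $f(X)$ at $u$ is at least
$$\frac{m+Z/2-3/2}{m+Z+1}\ge\frac16\qquad\text{or}\qquad\frac{3(m-1)/2+Z-1}{m+Z}\ge\frac14 .$$
Azuma's inequality gives the second bound. ∎

A *gate* is an edge from a non-host vertex of age below $1/2$ to a child of age above $1/2$. List the children beyond gates in random order. By the Poisson rule, the subtree beyond a gate has a fixed law and is independent of the rest of the graph. Its root $o$ is a right child whose age has density proportional to $s^{-\chi}$ on $(1/2,1]$.

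Let $\mathbb Q$ be the joint law of this tree, attached to a one-vertex host $o^-$, and of the walk from $o$. Put $\mathbb Q_\star=\mathbb Q(\cdot\mid\tau_{o^-}=\infty)$. By Lemma 3, $\mathbb Q_\star\le3\mathbb Q$.

Call $j$ a *regeneration time* if the step $X_{j-1}\to X_j$ crosses a gate that is crossed at no other time. Denote these times by $r_1<r_2<\cdots$.

**Lemma 4.** The following hold in any decorated graph.

(i) Let $t_0\ge0$, $s\ge2$ and $t_1=t_0+3s^2$. Let $\mathcal A$ be the event that $X[t_0,t_1]$ avoids the host and that $X_i\ne X_j$ whenever $i+s\le j\le t_1$. Then $\mathbb P(\mathcal A,\ r_1>t_1)\le Ce^{-cs}$.

(ii) Condition on $r_1=j$, on the first $j$ edges used, and on the graph outside the subtree of $X_j$. Then this subtree and the walk from time $j$ on have law $\mathbb Q_\star$.

*Proof.* (i) Reveal the mark and children of a non-host vertex $v$ when it is first visited. We claim that, with conditional probability at least $c$, the walk crosses a new gate within the next two steps.

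If $v$ has age below $1/2$, then with probability at least $c$ it has mark at least $1$ and has a right child. The walk then steps to a right child with probability at least $1/(m+2)$. That child has age above $1/2$ with probability at least $1-2^{-\beta}$.

If $v$ has age at least $1/2$, then with probability at least $c$ it has no right child, its first left child has age below $1/2$, and the walk steps there. The first case now applies. This proves the claim.

Split $[t_0,t_1]$ into $s$ blocks $[b,b+3s]$. In each block, start a trial at the first visit to a new non-host vertex during $(b,b+s]$, if there is one. On $\mathcal A$ there is one, because $X_{b+s}$ has not been visited by time $b$.

The trial succeeds if the walk crosses a new gate within two steps and does not recross it in the following $s$ steps. This is decided within the block, and has conditional probability at least $c/3$. So the probability of $s$ unsuccessful trials is at most $(1-c/3)^s$. By Lemma 3, the probability that the gate of some successful trial is later recrossed is at most $s\sum_{i\ge s}e^{-ci}$. This proves (i).

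(ii) The event $\{r_1=j\}$ is the intersection of two events. The first is that step $j$ crosses a new gate and all gates crossed earlier have been crossed at least twice. The second is that the walk never returns to $X_{j-1}$. The first does not involve the subtree of $X_j$. Conditioning on the second turns $\mathbb Q$ into $\mathbb Q_\star$. ∎

**Proposition 5.** Put $W(y)=-\log\mathsf P_o(\tau_y<\tau_{o^-})$. There are $\mathbf h,\sigma\in(0,\infty)$ such that $(W(X_t)-\mathbf ht)/(\sigma\sqrt t)\Rightarrow N(0,1)$ under $\mathbb Q_\star$.

*Proof.* **Slabs.** Lemma 3 and Lemma 4(i) with $t_0=0$ give $\mathbb Q_\star(r_1>3s^2)\le Ce^{-cs}$. Put $r_0=0$ and $v_i=X_{r_i}$.

Let $\mathcal S_i$ be the subtree of $v_i$ with the subtree of $v_{i+1}$ removed and the exit gate marked. The *slab* $\mathcal C_i$ consists of $\mathcal S_i$ and the edges of $X[r_i,r_{i+1}]$, in order. By Lemma 4(ii), the slabs are i.i.d. Define
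$$R_i=r_{i+1}-r_i,\qquad Y_i=\sum_{r_i\le j<r_{i+1}}\log\deg X_j .$$

We have seen that $R_0$ has all moments. The same holds for $Y_0$, as follows. Under $\mathbb Q$, the first $s$ steps reveal at most $ms$ left children. Except with probability $mse^{-\chi s}$, each has at least $e^{-s}$ times the age of its parent. All visited ages are then at least $e^{-s^2}/2$. A newly visited vertex of such an age has conditional expected degree at most $Ce^{s^2}$. Markov's inequality therefore gives $\mathbb Q_\star(R_0\le s,\ Y_0>2s^3)\le Ce^{-cs}$.

**Dependence on earlier slabs.** Extend the slabs to an i.i.d. sequence indexed by $\mathbb Z$, and glue them along their gates. Put
$$Q_i^{(j)}=-\log\mathsf P_{v_i}\big(\tau_{v_{i+1}}<\tau_{v_{i-j}^-}\big)\in[0,Y_i].$$
This is a function of $\mathcal S_{i-j},\dots,\mathcal S_i$.

By Lemma 3, the walk from $v_i$ reaches $v_{i-j}^-$ with probability at most $(2/3)^{j+1}$. It must then return to $v_i$ before it can hit $v_{i+1}$. Hence, for $j'\ge j$,
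$$0\le Q_i^{(j)}-Q_i^{(j')}\le-\log\big(1-(2/3)^{j+1}\big)\le2(2/3)^j. \tag{1}$$
Let $Q_i=\lim_jQ_i^{(j)}$. The strong Markov property gives
$$W(v_j)=\sum_{0\le i<j}Q_i^{(i)}=\sum_{0\le i<j}Q_i+O(1).$$
From $v_{i+1}^-$ the walk can escape through a left child, so Lemma 3 gives $Q_i\ge\log(4/3)$. Thus
$$\mathbf h:=\mathbb EQ_0/\mathbb ER_0\in(0,\infty).$$

**Martingale approximation.** We use Gordin's method [9]. Put
$$\xi_i=Q_i-\mathbf hR_i,\qquad g_i=\sum_{j\ge1}\mathbb E[\xi_{i+j}\mid(\mathcal C_l)_{l\le i}].$$
By (1), the $j$th term is at most $2(2/3)^{j-1}$ in absolute value. So $g_i$ is bounded. It is a function of $(\mathcal S_l)_{l\le i}$ alone.

The variables $M_i=\xi_i+g_i-g_{i-1}$ are stationary, ergodic, square-integrable martingale differences. By [5], $j^{-1/2}\sum_{0\le i<j}M_i\Rightarrow N(0,\mathbb EM_0^2)$.

Let $J_t=\max\{j:r_j\le t\}$. Then $0\le W(X_t)-W(v_{J_t})\le Y_{J_t}$, and $\max_{0\le i\le t}(R_i+Y_i)=o_{\mathbb P}(\sqrt t)$. Therefore
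$$W(X_t)-\mathbf ht=\sum_{0\le i<J_t}M_i+o_{\mathbb P}(\sqrt t).$$
Since $J_t/t\to1/\mathbb ER_0$, Doob's maximal inequality lets us replace $J_t$ by $\lfloor t/\mathbb ER_0\rfloor$. This gives the limit theorem with
$$\sigma^2=\mathbb EM_0^2/\mathbb ER_0 .$$

**Positivity of $\sigma$.** The variable $M_0+\mathbf hR_0$ is a function of $(\mathcal S_l)_{l\le0}$. Hence $\mathbb EM_0^2\ge\mathbf h^2\,\mathbb E\operatorname{Var}(R_0\mid\mathcal S_0)$.

Given $\mathcal S_0$, consider trajectories from $o$ that avoid $o^-$, end at their first crossing of the exit gate, and cross no other gate exactly once. Each has positive conditional probability. Prefixing a step to a left child of $o$ and back preserves these conditions and increases $R_0$ by $2$. So the conditional variance is positive. ∎

*Proof of Theorem 1(a).* By Lemma 3 the walk on the PPT is transient. So almost surely, after some finite time, it avoids all vertices visited up to its last visit to $\rho$. With the second bound of Lemma 3, this shows that the event $\mathcal A$ with $t_0=s$ has probability tending to $1$ as $s\to\infty$. Hence $r_1<\infty$ almost surely.

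For $y$ in the subtree of $v=X_{r_1}$, we have $\mathcal W(y)=\mathcal W(v)-\log\mathsf P_v(\tau_y<\infty)$. As in (1), the last probability is within a factor $3$ of $\mathsf P_v(\tau_y<\tau_{v^-})$. Apply Lemma 4(ii) and Proposition 5. ∎

## 3. The spectral gap

**Proposition 6.** There is $\lambda=\lambda(m,\delta)\in(0,1)$ such that whp all nontrivial eigenvalues of $P$ lie in $[-\lambda,\lambda]$.

*Proof.* **Sparse cuts.** We show that, for small $\eta>0$, whp every set $S$ with $k=|S|\le n/2$ has at least $\eta k$ boundary edges. Since $G$ is connected, we may assume $k>1/\eta$. Put $b=\lfloor\eta k\rfloor$ and $B=b+2\in[\eta k,3\eta k]$.

Prescribe which edges, in order of creation, cross the cut, with at most $b$ crossing. There are at most $(emn/B)^B$ prescriptions. Let $i_r$ be the rank of vertex $r$ within its own side of the cut.

Suppose $r\ge3$ has sent $h<m$ edges and the prescription has been followed so far. The total attachment weight of $[r-1]$ is $\kappa(r-1)-2m+h$. The earlier vertices on the side of $r$ have sent at most $m(i_r-1)$ edges and received at most $m(i_r-1)+h+b$. So their weight is at most $\kappa(i_r-1)+h+b$.

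Adding $\kappa+2m-h$ to both weights can only increase their ratio. Thus the next edge stays on its side with probability at most
$$\frac{\kappa i_r+b+2m}{\kappa r}\le q_r:=\frac{i_r+B}{r}.$$
We have $q_1,q_2\ge1$, $q_r\ge B/n$, and
$$\prod_{r=1}^nq_r=\binom{k+B}{B}\binom{n-k+B}{B}\binom nk^{-1}\le\Big(\frac{2en}{B}\Big)^{2B}\binom nk^{-1}.$$
Each prescription has probability at most $(n/B)^b\prod_rq_r^m$. So $S$ has at most $b$ boundary edges with probability at most
$$\Big(\frac{2emn}{\eta k}\Big)^{(6m+6)\eta k}\binom nk^{-m}\le\Big(\frac nk\Big)^{k/2}\binom nk^{-2},$$
provided $\eta$ is small. The sum over $S$ is at most $\sum_{1\le k\le n/2}(k/n)^{k/2}=o(1)$.

A set $S$ spans at most $m|S|$ edges, so whp the conductance is at least $\eta/(2m+\eta)$. By Cheeger's inequality [7], the second eigenvalue is at most $1-g$ for a constant $g>0$.

**Colourings.** We show that, for small $\epsilon>0$, whp every two-colouring has more than $\epsilon n$ monochromatic edges. Fix the colour of vertex $1$. Encode a colouring by the set of vertices whose first edge is monochromatic. At most $(e/\epsilon)^{\epsilon n}$ codes have size at most $\epsilon n$.

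For a fixed code, the colour of $r$ is known once its first edge is placed. Its second edge goes to any given earlier vertex with conditional probability at least $a/(\kappa r)\ge\chi/n$. Every colouring has at least $n^2/5$ monochromatic pairs when $n$ is large. So the conditional probabilities that the second edges are monochromatic sum to at least $\chi n/5$.

By the exponential supermartingale for Bernoulli sums, the probability that at most $\epsilon n$ of them are monochromatic is at most $\exp(\epsilon n-(1-e^{-1})\chi n/5)$. A union bound over codes proves the claim.

**Negative eigenvalues.** Suppose $Pf=(\xi-1)f$, with $\|f\|_{L^2(\pi)}=1$ and $\xi\le g/4$. The average of $(f(u)+f(v))^2$ over directed edges $(u,v)$ is $2\xi$. Hence $|f|$ has Dirichlet form at most $\xi$ and variance at most $\xi/g$. Its mean exceeds $3/4$, so $\pi(|f|<\frac12)\le16\xi/g$.

Colour the vertices by the sign of $f$. A monochromatic edge $(u,v)$ has either $|f(u)|<\frac12$ or $(f(u)+f(v))^2\ge\frac14$. Therefore $\epsilon/m\le(16/g+8)\xi$, which bounds $\xi$ from below. ∎

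## 4. The urn representation and basic estimates

Set
$$L=\lceil(\log\log n)^2\rceil,\quad\Delta=e^{L^2},\quad n_0=\lceil n/\Delta\rceil,\quad N=\lceil\log^2n\rceil,\quad T=\lceil2\mathbf h^{-1}\log n\rceil .$$
Write $f\lesssim g$ for $f\le(\log n)^Cg$, and note that $(\log n)^C=e^{O(\sqrt L)}$.

Vertices of $O=[n_0]$ are *old* and the others are *young*. A PPT vertex is old if its age is at most $n_0/n$. A *hub* is a vertex of degree greater than $\Delta$.

We use the Pólya urn representation of [3], which is stated for all $\delta>-m$ in [11, Theorem 5.10]. Let $\psi_1=1$, and let $\psi_j\sim\mathrm{Beta}(a,\kappa j-2m-a)$, $2\le j\le n$, be independent. Put
$$S_j=\prod_{i=j+1}^n(1-\psi_i),\qquad\varphi_j=\psi_jS_j .$$
Each vertex $k\ge2$ has $m$ *slots*, one for each edge it sends. Given $\psi$, the slots choose their targets independently, and a slot of $k$ chooses $j<k$ with probability
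$$p(k,j)=\varphi_j/S_{k-1}\le\psi_j .$$
The resulting multigraph has the law of $G$.

Put $\Gamma_j=\kappa j\psi_j$, and call $\mathbf x_j=(j/n,\Gamma_j)$ the *state* of $j$. Let $\mathfrak m=\mathrm{Leb}\otimes\mathrm{Gamma}(a)$. Divide the rectangle $(n_0/n,1]\times(0,\log^2n]$ by a grid into $n^{1/5+o(1)}$ *cells* with sides at most $n^{-1/10}$.

**Lemma 7.** Whp $\psi$ has the following properties.

* **(U1)** $S_j(n/j)^\chi$ lies in $[1/\log n,\log n]$ for all $j$, and within $n^{-1/4}$ of $1$ for $j\ge n_0$.
* **(U2)** $\Gamma_j\le\log^2n$ for all $j$.
* **(U3)** $\big|n^{-1}\#\{j:\mathbf x_j\in\mathcal D\}-\mathfrak m(\mathcal D)\big|\le n^{-1/3}$ for every cell $\mathcal D$.

*Proof.* The variable $\log(1-\psi_i)$ has mean $-\chi/i+O(i^{-2})$ and variance $O(i^{-2})$. Kolmogorov's maximal inequality gives (U1).

Comparing Beta and Gamma moments gives $\mathbb E\exp((\kappa j-2m)\psi_j/2)\le2^a$ for $j\ge2$. Since $\kappa j-2m\ge aj$, (U2) follows.

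For $j>n_0$, write $\psi_j=Z/(Z+Z')$ with $Z\sim\mathrm{Gamma}(a)$ and $Z+Z'\sim\mathrm{Gamma}(\kappa j-2m)$. Then $\Gamma_j=Z(1+O(n^{-2/5}))$ with probability $1-o(1/n)$. Since $\log Z$ has a bounded density, the expected proportion in (U3) is $\mathfrak m(\mathcal D)+O(n^{-2/5})$. Hoeffding's inequality gives (U3). ∎

From now on we condition on an urn $\psi$ satisfying (U1)–(U3). All estimates are uniform over such urns. Put $w_v=1+n\varphi_v$. By (U1) and (U2),
$$w_v\lesssim(n/v)^\beta,\qquad p(k,j)\le n^{-\chi+o(1)}\ \ (k\text{ young}),\qquad p(k,j)\lesssim\Delta/n\ \ (j\text{ young}). \tag{2}$$

**Lemma 8.** Whp the following hold.

(i) $w_v/\log^2n\le\deg v\le w_v\log^2n$ for all $v$. In particular, all hubs are old and all degrees are $\lesssim n^\beta$.

(ii) In the subgraph induced by the young vertices, every ball of radius $r=\lfloor\log n/(10L^2)\rfloor$ contains at most one cycle.

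*Proof.* (i) The in-degree of $v$ is a sum of independent Bernoulli variables, with mean $m\varphi_v\sum_{k>v}S_{k-1}^{-1}$. This mean is at most $Cn\varphi_v\log n$, and is at least $n\varphi_v$ if $v\le n/2$. The lower bound in (i) is trivial when $w_v\le2\log^2n$, which covers all $v>n/2$. Chernoff's inequality gives the remaining bounds.

(ii) A ball with two cycles contains a connected subgraph with $j\le4r+1$ vertices and $j+1$ edges. By (2), the expected number of these is at most
$$\sum_{j\le4r+1}\binom njj^{j+2}\Big(\frac{\Delta^2}{en}\Big)^{j+1}\le n^{-1/5+o(1)}.\qquad∎$$

Let $\Omega$ be the event that the conclusions of Proposition 6 and Lemma 8 hold. To prove that a property holds whp, it suffices to bound the probability, given $\psi$, that $\Omega$ holds and the property fails.

On $\Omega$ we have $P^s(x,u)\le\pi(u)+\lambda^s\sqrt{\deg u/\deg x}$. With reversibility, this gives
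$$\frac{P^s(x,u)}{\deg u}\le\min\Big\{\frac1n+\lambda^s,\ \frac1{\deg x}\Big\}. \tag{3}$$
The left side is the probability that step $s+1$ leaves $u$ along a specified edge. Also $P^s(u,u)\le n^{-\chi+o(1)}+\lambda^s$, so
$$\max_x\mathsf P_x\big(X_i=X_j\text{ for some }i+L\le j\le T\big)\le e^{-cL}. \tag{4}$$

We will twice use the following observation.

**Lemma 9.** Let $A_1,\dots,A_N$ be events concerning $G$ and some walks on it, and let $\mathcal B$ be a set of graphs. Suppose that for all $i$,
$$\mathbb P(A_i\mid A_1,\dots,A_{i-1})\le q,\qquad \mathbb P(A_i\mid G,A_1,\dots,A_{i-1})\ge q'\quad\text{when }G\in\mathcal B .$$
Then $\mathbb P(G\in\mathcal B)\le(q/q')^N$.

*Proof.* We have $(q')^N\,\mathbb P(G\in\mathcal B)\le\mathbb P(\bigcap_iA_i)\le q^N$. ∎

## 5. The walk quickly leaves the old vertices

**Proposition 10.** Whp:

(i) for every $x$, $\ \mathsf P_x(X_s\in O\text{ for some }s\in[4L,T])\le e^{-cL}$;

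(ii) for every hub $x$, $\ \mathsf P_x(X_s\in O\setminus\{x\}\text{ for some }s\le4L)\le e^{-cL}$.

*Proof.* **A mean kernel.** Put $M(u,v)=m\,p(u\vee v,u\wedge v)/w_u$ for $u\ne v$, and $M(u,u)=0$. Let $\theta=\frac12\min(\chi,\beta)$. From $\varphi_u\le w_u/n$ and (U1),
$$M(u,v)\lesssim n^{-\beta}v^{-\chi}\quad(v>u),\qquad\qquad \frac{M(u,v)}{w_v}\lesssim n^{-\beta}v^{-\chi}\quad(\text{all }v).$$
For $u\ge2$, the sum of $M(u,v)$ over $v\le\min(j,u-1)$ is $mw_u^{-1}\min(1,S_j/S_{u-1})$. Therefore $M\mathbf 1\lesssim1$ and
$$M\mathbf 1_O(u)\lesssim\Delta^{-\beta}+w_u^{-1}\min\{1,(n_0/u)^\theta\}.$$
Applying $M$ again and using $\chi+\theta<1$, we get, for every $x$,
$$M^2\mathbf 1_O(x)\lesssim\Delta^{-\beta}+\sum_un^{-\beta}u^{-\chi}(n_0/u)^\theta\lesssim\Delta^{-\theta}. \tag{5}$$
If $w_x\ge\sqrt\Delta$, then also $M\mathbf 1_O(x)\lesssim\Delta^{-\theta}$.

**Few edges carry most paths to $O$.** Let $\mathcal P_x$ be the set of self-avoiding paths in $G$ from $x$ to $O$ with length in $[2,4L]$. If $w_x\ge\sqrt\Delta$, allow length $1$ as well. A path $\gamma$ with vertices $\gamma_0,\dots,\gamma_j$ has weight $\omega(\gamma)=\prod_{i<j}w_{\gamma_i}^{-1}$. Its *tip* consists of its last two edges, or of its only edge.

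Let $Z_x$ be the sum of $\prod_{i=1}^N\omega(\gamma^i)$ over sequences $\gamma^1,\dots,\gamma^N\in\mathcal P_x$ in which no tip uses an edge of an earlier path.

To bound $\mathbb EZ_x$, specify each edge by its slot and target. A consistent family of edges is present with probability equal to the product of $p$ over its distinct edges. Given $\gamma^1,\dots,\gamma^{i-1}$, sum over $\gamma^i$ one step at a time. A step either reuses one of at most $4LN$ earlier edges, contributing at most $1$ for each choice, or uses a new edge, contributing at most the kernel $M$. The tip uses new edges. By (5) and the bound following it,
$$\mathbb EZ_x\le\big((\log n)^{CL}\Delta^{-\theta}\big)^N.$$
By Markov's inequality, whp $Z_x\le\Delta^{-\theta N/2}$ for all $x$.

Consequently, for each $x$ there is a set $H_x$ of at most $4LN$ edges such that the paths in $\mathcal P_x$ whose tips avoid $H_x$ have total weight at most $\Delta^{-\theta/2}$. Indeed, if no such set existed, choosing the paths successively would give $Z_x>\Delta^{-\theta N/2}$.

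The edges of a given $\gamma$ occur in order among the first $4L$ steps with probability at most $2^{4L}\prod_{i<j}(\deg\gamma_i)^{-1}$. By Lemma 8(i), the probability that this happens for some $\gamma\in\mathcal P_x$ whose tip avoids $H_x$ is at most
$$2^{4L}(\log n)^{8L}\Delta^{-\theta/2}\le e^{-L}. \tag{6}$$

**Conclusion.** Extract a self-avoiding path from $X[0,s]$ as follows. Let $s_0$ be the last time in $[0,s]$ spent at $X_0$, and $s_{i+1}$ the last time spent at $X_{s_i+1}$. Stop when $s_j=s$. Keep the edges $X_{s_i}\to X_{s_i+1}$ for $i<j$.

For (i), take $s=4L$. Outside the event in (4), we have $s_0<L$ and $s_{i+1}-s_i\le L$. So $j\ge2$, and the tip is traversed after time $2L$. By (3), the walk uses $H_x$ between times $2L$ and $4L$ with probability at most $e^{-cL}$. With (6), this gives $\max_x\mathsf P_x(X_{4L}\in O)\le e^{-cL}$. The Markov property extends the bound to every later time, and a union bound gives (i).

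For (ii), a hub $x$ has $w_x\ge\sqrt\Delta$. By (3), the walk from $x$ uses $H_x$ in its first $4L$ steps with probability at most $8L|H_x|/\Delta$. If $X_s\in O\setminus\{x\}$ for some $s\le4L$, the extracted path lies in $\mathcal P_x$. Apply (6). ∎

## 6. Information and an $L^2$ bound

The following definitions apply to any locally finite multigraph whose vertices are classified as old or young.

The *reduced path* $\mathsf R[s,t]$ is obtained from $X[s,t]$ by repeatedly deleting an edge followed by its reversal. It is non-backtracking. It is the projection of the geodesic joining the endpoints of the lifted walk in the universal cover.

Call $X[s,t]$ *regular* if $X_{s+1},\dots,X_t$ are young and no vertex is visited at two times in $[s,t]$ that differ by at least $L$. For a directed edge $e$ leaving $u$, put
$$F_n(e)=\mathsf P_u\big(\text{for some }s\le L:\ \mathsf R[0,s]=e\text{ and }X_1,\dots,X_s\text{ are young}\big).$$
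Define the weight of a non-backtracking path $\gamma$ and the *information* of a trajectory by
$$W_n(\gamma)=-\sum_{e\in\gamma}\log F_n(e),\qquad I[s,t]=W_n(\mathsf R[s,t]).$$

**Lemma 11.** For every vertex $z$, with $\gamma$ ranging over non-backtracking paths from $z$,
$$\mathsf P_z\big(X[0,t]\text{ regular},\ \mathsf R[0,t]=\gamma\big)\le e^{-W_n(\gamma)},\qquad\sum_{|\gamma|\le t}e^{-W_n(\gamma)}\le tL+1. \tag{7}$$
Suppose $s<t$ and $X_{s+1},\dots,X_t$ are young. Then
$$\begin{aligned}
&I[s,t]=\log\deg X_s+I[s+1,t]&&\text{if }X_s\text{ is old},\\
&|I[s,t]-I[s+1,t]|\le L^2&&\text{if }X_s\text{ is young and }\deg X_s,\deg X_{s+1}\le\Delta .
\end{aligned} \tag{8}$$

*Proof.* Lift $\gamma$ and the walk to the universal cover. Let $E_\gamma$ be the event that the walk hits all vertices of $\gamma$, that successive hitting times differ by at most $L$, and that it stays young from time $1$ to the last of these times. By the strong Markov property, $\mathsf P_z(E_\gamma)=e^{-W_n(\gamma)}$.

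Just before first hitting a vertex of $\gamma$, the walk is at the preceding one. So a regular trajectory with reduced path $\gamma$ realizes $E_\gamma$. This gives the first bound in (7). On $E_\gamma$, the endpoint of $\gamma$ is among the at most $tL+1$ vertices of the cover visited by time $tL$. This gives the second.

If $e$ leads from $u$ to a young vertex, then $F_n(e)\ge1/\deg u$, with equality when $u$ is old. Prefixing one step adds or deletes one edge at the start of the reduced path. Under our hypothesis, a step from an old vertex cannot delete an edge. This proves (8). ∎

On $G$, define the sub-probability measure
$$\mu_{z,t}(y)=\mathsf P_z\big(X[0,t]\text{ regular},\ I[0,t]>\log n,\ X_t=y\big).$$

**Proposition 12.** Whp $\sum_y\mu_{z,t}(y)^2\le2e^{L^3}/n$ for all $z\in[n]$ and $1\le t\le T$.

*Proof.* Fix $z$ and $t$. Run $N$ pairs of walks of length $t$ from $z$, one walk after another, independently given $G$. Record only the vertices and slots that they use.

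Call a step a *collision* if it joins two young vertices, uses an edge that no walk has used before, and ends at a vertex that some walk has visited before. Let $A_i$ be the event that the second walk of pair $i$ makes a collision.

**Collisions are rare on average over $G$.** Given the record so far, the law of $G$ is proportional to its prior law, times the indicator that the used slots have their recorded targets, times the product of $1/\deg$ over the steps taken.

Consider an unused slot of a young vertex $k$. Moving its target from a visited vertex $j$ to an unvisited vertex $j'<k$ leaves the indicator unchanged and cannot decrease the product. Hence
$$\frac{\mathbb P(\text{target}=j\mid\text{record})}{p(k,j)}\le\frac{\mathbb P(\text{target}=j'\mid\text{record})}{p(k,j')}.$$
At most $2NT+1$ vertices are visited. By (2), the unvisited vertices carry at least half the mass of $p(k,\cdot)$. Therefore $\mathbb P(\text{target}=j\mid\text{record})\le2p(k,j)$.

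A collision at the next step requires an unused slot joining two visited young vertices. By (2) and a union bound,
$$\mathbb P(A_i\mid\text{record of the earlier pairs})\le\Delta^2/n. \tag{9}$$

**Without a collision, few paths are available.** Fix $G\in\Omega$. Let $Y$ be the second walk of pair $i$, and let $U$ be the set of vertices visited before $Y$ starts. Suppose $Y$ is regular, makes no collision, and ends in $U$. We claim that its reduced path lies in $U$.

If $z$ is young, every new edge used by $Y$ leads to a new vertex. The new edges therefore form trees, each attached to $U$ at a single vertex. A non-backtracking path along used edges, with both ends in $U$, cannot enter these trees.

If $z$ is old, then $Y_1\in U$, because otherwise the next entrance to $U$ would be a collision. The previous argument then applies to $Y[1,t]$. This proves the claim.

In a graph with at most one cycle, at most two non-backtracking paths of a given length join two given vertices. After its first edge, cut the reduced path into pieces of length $r$ and a shorter remainder. By Lemma 8(ii), the number of possible reduced paths is at most
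$$1+Tm|U|\,(2|U|)^{\lceil T/r\rceil}=e^{O(L^{5/2})}\le e^{L^3}.$$
By (7), the probability that $Y$ is regular, has information above $\log n$, and has one of these reduced paths is at most $e^{L^3}/n$.

Now $\sum_y\mu_{z,t}(y)^2$ is the probability that both walks of a pair are regular, have information above $\log n$, and end at the same vertex. Thus, on $\Omega$,
$$\mathbb P(A_i\mid G,\text{ earlier pairs})\ge\sum_y\mu_{z,t}(y)^2-e^{L^3}/n .$$
By (9) and Lemma 9, the asserted bound fails on $\Omega$ with probability at most $(\Delta^2e^{-L^3})^N\le e^{-N}$. Take a union bound over $z$ and $t$. ∎

## 7. The central limit theorem on the graph

**Proposition 13.** Fix $\epsilon>0$. Whp, for all young $y$, all $t\in[\sqrt{\log n},T]$ and all $u\in\mathbb R$,
$$\begin{aligned}
\mathsf P_y\big(X[0,t]\text{ regular},\ I[0,t]\le\mathbf ht+u\sigma\sqrt t\big)&\le\Phi(u)+\epsilon,\\
\mathsf P_y\big(X[0,t]\text{ regular},\ I[0,t]>\mathbf ht+u\sigma\sqrt t\big)&\le1-\Phi(u)+\epsilon .
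\end{aligned}$$

*Proof.* By monotonicity and a finite grid, it suffices to treat a fixed $u$. We prove the first inequality; the proof of the second is identical. Fix $y$ and $t$.

**Step 1: the exploration.** To *explore* a vertex is to reveal all its incident edges. Run $N$ walks from $y$ in succession, each for $t$ steps or until it hits $O$. At each young position, explore every young vertex reachable from it by a path of young vertices of length at most $L$.

Abort the whole procedure if an explored vertex has degree above $\Delta$. This never happens on $\Omega$. Before an abort, at most $N(T+1)\Delta^{L+2}\le e^{2L^3}$ vertices have been seen.

Let $U_{i-1}$ consist of $y$ and the vertices seen before walk $i$. Let $A_i$ be the event that there is no abort by the end of walk $i$, and that this walk

* is regular on $[0,t]$,
* avoids $U_{i-1}$ during $[L^4,t]$, and
* has $I[0,t]\le\mathbf ht+u\sigma\sqrt t$.

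The exploration determines $A_i$.

Fix $G\in\Omega$ and the earlier walks. By (3), walk $i$ visits a young vertex of $U_{i-1}$ during $[L^4,t]$ with probability at most $Te^{2L^3}\Delta(n^{-1}+\lambda^{L^4})=o(1)$. So if the desired inequality fails for $G$, then $A_i$ has conditional probability at least $\Phi(u)+\epsilon-o(1)$.

We will show that, uniformly over the exploration record $\mathcal F$ before walk $i$,
$$\mathbb P(A_i\mid\mathcal F)\le\Phi(u)+o(1). \tag{10}$$
Lemma 9 then bounds the failure probability on $\Omega$ by $e^{-c(\epsilon)N}$. This suffices for a union bound over $y$ and $t$.

**Step 2: coupling with a decorated graph.** We may assume that $\mathcal F$ contains no abort. Take the revealed graph as a host. At each unexplored young host vertex $v$, grow PPT descendants from the state $\mathbf x_v$, with one left child for each unrevealed slot of $v$. Call the resulting decorated graph $G^*$. We couple the exploration for walk $i$ in $G$ with the same exploration in $G^*$.

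Define
$$K\big((s,g),(s',g')\big)=\kappa^{-1}g'\,(s')^{-\beta}s^{-\chi}\,\mathbf 1_{\{s'<s\}} .$$
Consider a PPT vertex whose state (age and mark) is $\mathbf x$. Its left children have independent states of law $K(\mathbf x,\cdot)\,d\mathfrak m$. The states of its right children form a Poisson process of intensity $mK(\cdot,\mathbf x)\,d\mathfrak m$. On the graph side, (U1) gives, for young $j<k$,
$$p(k,j)=n^{-1}K(\mathbf x_k,\mathbf x_j)\big(1+O(n^{-1/4})\big).$$

For states in the gridded rectangle, $K$ is bounded by $n^{o(1)}$ and is $n^{o(1)}$-Lipschitz on each side of $s=s'$. Suppose $\mathbf x$ and $\mathbf x_v$ lie in the same cell. By (U3),
$$\sum_{\mathcal D}\Big|\sum_{j<v:\,\mathbf x_j\in\mathcal D}p(v,j)-\int_{\mathcal D}K(\mathbf x,\cdot)\,d\mathfrak m\Big|+\sum_{\mathcal D}\Big|\sum_{k>v:\,\mathbf x_k\in\mathcal D}p(k,v)-\int_{\mathcal D}K(\cdot,\mathbf x)\,d\mathfrak m\Big|\le n^{-1/10+o(1)}. \tag{11}$$
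Indeed, variation within cells contributes $n^{-1/10+o(1)}$, as do the cells with the same age interval as $\mathbf x$. The errors in (U3) contribute $n^{1/5-1/3+o(1)}$.

We maintain a matching of the young vertices seen in the two explorations, in which matched states lie in the same cell. At each stage, the unrevealed slots of $G$ are independent, each conditioned to avoid the explored vertices. Those are $n^{o(1)}$ young vertices. By (2), the conditioning changes the remaining probabilities by a factor $1+O(n^{-1+o(1)})$.

Now explore a matched vertex $v$. By (2), except with probability $n^{-1+o(1)}$, its newly revealed edges to young vertices lead to distinct unseen vertices. In $G^*$, the probability of a child with mark above $\log^2n$ is $o(1/n)$.

By (11) and Le Cam's Poisson approximation inequality, we can make the following data agree on the two sides, except with probability $n^{-1/10+o(1)}$:

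* for each unrevealed slot of $v$ and the corresponding left child, the cell of the target, or the fact that it is old;
* for each cell, the number of new incoming edges from it and the number of right children in it.

Match the new young neighbours accordingly. A new target has $m$ unrevealed slots and a new sender has $m-1$, exactly as for left and right children. Old neighbours need not be matched, since they affect the procedure only through the degrees of young vertices and by stopping the walk.

Only $n^{o(1)}$ vertices are explored. Moving the two walks together, we obtain
$$\mathbb P(A_i\mid\mathcal F)\le\mathbb P(A^*)+o(1),$$
where $A^*$ is the corresponding event in $G^*$.

**Step 3: the estimate in $G^*$.** Apply Lemma 4(i) with $t_0=L^4$ and $s=L$. Up to probability $o(1)$, the event $A^*$ implies $r_1\le2L^4$. Given $r_1=j$, the forward tree and walk have law $\mathbb Q_\star$.

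Let $W_n'(v)$ be the weight of the path from $o$ to $v$, computed in the forward tree with $o^-$ declared old. Only the first $L$ edges of this path can have a different weight than in $G^*$. On $A^*$, and for $v=X_t$, both weights of each such edge lie in $[0,L^2]$. With (8), this gives
$$I[0,t]=W_n'(X_t)+O(L^6)\qquad\text{on }A^*\cap\{r_1\le2L^4\}.$$

It remains to compare $W_n'$ with the weight $W$ of Proposition 5. In the forward tree, $F_n(v^-\!\to v)\le\mathsf P_{v^-}(\tau_v<\tau_{o^-})$, so $W_n'\ge W$.

Conversely, the sum of $e^{-W(v)}$ over one level of the tree is at most $3$. This is because, after hitting $v$, the walk stays in the subtree of $v$ forever with probability at least $1/3$, and these events are disjoint. By (7), for $t'\le T$,
$$\mathbb Q_\star\big(X[0,t']\text{ regular},\ W_n'(X_{t'})>W(X_{t'})+L\big)\le9(T+1)e^{-L}=o(1).$$
Consequently
$$\mathbb P(A^*)\le\max_{j\le2L^4}\mathbb Q_\star\big(W(X_{t-j})\le\mathbf ht+u\sigma\sqrt t+CL^6\big)+o(1).$$
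Since $L^6=o(\sqrt t)$, Proposition 5 gives (10). ∎

## 8. Proof of the main results

Fix a graph in $\Omega$ satisfying Propositions 10, 12 and 13, the last with $\epsilon=\epsilon_n\to0$ sufficiently slowly. Whp $G$ is such a graph. All errors below are uniform in $x$ and $t$. Put
$$\Psi_x(t)=\mathsf E_x\Phi\Big(\frac{\log(n/D_t)-\mathbf ht}{\sigma\sqrt t}\Big),\qquad T_0=\Big\lfloor\frac{\chi\log n}{2\mathbf h}\Big\rfloor .$$

### Proof of Theorem 1(b)

Let $\mathcal E$ be the event that $X[0,T]$ has the following three properties:

* no vertex is visited at two times that differ by at least $L$;
* $X_s$ is young for all $s\in[4L,T]$;
* after the first visit to a hub, if there is one, no other old vertex is visited.

By (4), Proposition 10 and the strong Markov property, $\mathsf P_x(\mathcal E)=1-o(1)$.

Let $\zeta$ be the last time before $4L$ at which the walk is old, or $0$ if there is none. Let $t\in[T_0/2,T]$. On $\mathcal E$, the trajectory $X[\zeta,t]$ is regular. Moreover, either $D_t\le\Delta$, or $X_\zeta$ is the only hub visited and $D_t=\deg X_\zeta$. By (8), on $\mathcal E$,
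$$I[\zeta,t]=\log D_{4L}+I[4L,t]+O(L^3),\qquad\log D_t=\log D_{4L}+O(L^2). \tag{12}$$

Let $\ell\in\{\log n-L^4,\ \log n\}$. Condition on $X[0,4L]$ and apply Proposition 13 from $X_{4L}$. By (12),
$$\mathsf P_x(\mathcal E,\ I[\zeta,t]\le\ell)\le\Psi_x(t)+o(1),\qquad\mathsf P_x(\mathcal E,\ I[\zeta,t]>\ell)\le1-\Psi_x(t)+o(1).$$
The left sides sum to $1-o(1)$. Hence
$$\mathsf P_x(\mathcal E,\ I[\zeta,t]\le\ell)=\Psi_x(t)+o(1). \tag{13}$$
We now prove $d_x(t)=\Psi_x(t)+o(1)$ for $t\in[T_0,T]$.

**Lower bound.** Let $B_x$ be the set of endpoints of paths from $x$ of length at most $4L$ on which only the last vertex may be a hub. Then $|B_x|\le\Delta^{4L+1}$, and $X_\zeta\in B_x$ on $\mathcal E$.

Let $V_x$ be the set of young endpoints of non-backtracking paths $\gamma$ that start in $B_x$ and satisfy $|\gamma|\le T$ and $W_n(\gamma)\le\log n-L^4$. By (7),
$$\pi(V_x)\le\frac\Delta n\,|B_x|\,(TL+1)\,ne^{-L^4}=o(1).$$
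By (13), $P^t(x,V_x)\ge\Psi_x(t)-o(1)$. Hence $d_x(t)\ge\Psi_x(t)-o(1)$.

**Upper bound.** Put $t'=t-L^4$ and
$$\mu(y)=\mathsf P_x(\mathcal E,\ I[\zeta,t']>\log n,\ X_{t'}=y)\le P^{t'}(x,y).$$
By (12) and (13), its total mass is $|\mu|=1-\Psi_x(t')+o(1)=1-\Psi_x(t)+o(1)$.

Summing over the value $s$ of $\zeta$, and using the Markov property at the deterministic time $s$, gives
$$\mu\le\sum_{s<4L}\sum_zP^s(x,z)\,\mu_{z,t'-s}.$$
By Proposition 12, $\|\mu\|_2\le4L(2e^{L^3}/n)^{1/2}$, where the norm is with respect to counting measure. Since $\pi\ge1/(2n)$, Proposition 6 yields
$$\big\|\mu P^{L^4}-|\mu|\,\pi\big\|_1\le\lambda^{L^4}\sqrt{2n}\,\|\mu\|_2=o(1).$$
Therefore $d_x(t)\le1-|\mu|+o(1)=\Psi_x(t)+o(1)$.

**Other times.** Since $D_t\lesssim n^\beta$, we have $\Psi_x(t)=1-o(1)$ for $t\le T_0$. Also $\Psi_x(t)=o(1)$ for $t\ge T$. Monotonicity of $d_x$ completes the proof. ∎

### Proof of Corollary 2

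For $\ell$ of order $\log n$, the solution of $\Phi((\ell-\mathbf ht)/(\sigma\sqrt t))=\varepsilon+o(1)$ is $t=\mathsf t_\varepsilon(\ell)+o(\sqrt\ell)$. So it suffices to evaluate $\Psi_x$ on $[T_0,T]$.

(i) We always have $\Psi_x(t)\le\Phi((\log n-\mathbf ht)/(\sigma\sqrt t))$. Equality holds up to $o(1)$ if the walk from $x$ avoids $O$ until time $T$ with probability $1-o(1)$.

By stationarity and Proposition 10(i), $\pi(O)\le e^{-cL}$. So the stationary walk meets $O$ by time $T$ with probability $o(1)$. Since $\pi\ge1/(2n)$, all but $o(n)$ vertices $x$ have the required property.

(ii) Such a vertex $x$ is a hub for large $n$, so $D_t=\deg x$ on $\mathcal E$. Since $\varphi_1=S_1$, (U1) and Lemma 8 show that both $\log\deg1$ and $\log\max_v\deg v$ equal $\beta\log n+O(\log\log n)$. Hence $\Psi_1(t)$ and $\min_x\Psi_x(t)$ both equal $\Phi((\chi\log n-\mathbf ht)/(\sigma\sqrt t))+o(1)$.

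(iii) Let $q=\mathsf P_1(X_1,\dots,X_T\ne1)$. Decompose according to the last visit to $1$ by time $2T$, and use $P^s(1,1)\le\pi(1)+\lambda^s$. This gives $1\le q/(1-\lambda)+o(1)$. By Proposition 10, the walk from $1$ therefore avoids all hubs during $[1,T]$ with probability at least $1-\lambda-o(1)$.

Next, fix a large constant $\Lambda$. We count the edges joining $1$ to vertices of degree above $\Lambda$. Reveal the slots in decreasing order of their senders, so that $\deg k$ is known before the slots of $k$ are revealed. At most $2mn/\Lambda$ vertices have degree above $\Lambda$, and $S_j$ is increasing in $j$. By (U1), the conditional means in our count sum to at most
$$m\varphi_1\sum_{j\le2mn/\Lambda}S_j^{-1}\le C\Lambda^{-\beta}n\varphi_1$$
for large $n$. Since $n\varphi_1\to\infty$, Chebyshev's inequality shows that whp the count is at most $2C\Lambda^{-\beta}n\varphi_1$, while $\deg1\ge n\varphi_1/2$. Choose $\Lambda$ so that the ratio is at most $(1-\lambda)/2$.

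Averaging over the first step from $1$, we find a neighbour $x$ with $\deg x\le\Lambda$ from which the walk avoids all hubs before time $T$ with probability at least $(1-\lambda)/3$. Also $\mathsf P_x(X_1=1)\ge1/\Lambda$. For the times in (iii), it follows that
$$\frac{1-\lambda}3-o(1)\le\Psi_x(t)\le1-\frac1\Lambda+o(1).$$
Theorem 1(b) completes the proof. ∎
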